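# Index-Protected Majorana Modes in Dissipative Vortices With Zero Chern Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which point defects of a two-dimensional, purely dissipative fermion system bind Majorana modes that stay exactly undamped when the Lindblad operators are perturbed. The number of such modes is max(ν, 0), where ν is an integer winding number. A vortex in the pairing phase always has ν = 0. We prove that the mode found by Bardyn et al. in such a vortex exists, but that it relies on a mirror symmetry and is removed by arbitrarily weak perturbations. The same lattice model, with zero Chern number, admits a different vortex with ν = 1. For wide enough cores, n of these vortices bind exactly n undamped modes at any separation and with weak disorder, while the damping and purity gaps stay open. We prove that they braid with non-Abelian statistics, and that exchanges at short distance give geometric gates of any angle.

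---

Vortices of a p-wave superfluid with odd Chern number carry Majorana zero modes (MZMs) and obey non-Abelian statistics [1,2]. Engineered dissipation can produce analogous modes, which have zero damping rate [3]. Bardyn et al. [4] argued, from a reduction to one dimension and from numerics, that a dissipative vortex traps a single MZM even when the Chern number vanishes. The protection of that mode remained unclear. The bulk-edge correspondence of Ref. [5] counts undamped and completely mixed modes together, and does not decide which kind appears. Later work showed that topological modes of quadratic Lindbladians generally acquire a finite lifetime [6], and counted the Hamiltonian MZMs that survive a given bath [7].

In this Letter, we give an exact criterion for a defect to bind undamped modes that survive perturbations of the Lindblad operators. The vortex of Ref. [4] fails this criterion. We construct a vortex in the same model that meets it, and we prove its exchange statistics with error bounds.

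The mechanism is that the damping matrix factorizes as DᵀD, and D has a Fredholm index. We take this idea from Kane and Lubensky's theory of isostatic lattices [8]. The index is a lattice form of the Jackiw–Rossi–Weinberg index [9], and the winding number is the one used to classify chiral and non-Hermitian defects [10]. Hamiltonian MZMs at zero Chern number were found in Refs. [11,12]. The closest work is that of Yan, Bi and Wang [11], whose Hopf defect is essentially the parent Hamiltonian of our vortex far from its core. From numerics and an edge theory they found a count modulo two. The dissipative count is an integer, and it distinguishes vortices from antivortices.

*Dissipative framework* – We consider the square lattice with q fermion modes and q Lindblad operators per site,

$$\partial_t\rho=\kappa\sum_r\Big(L_r\rho L_r^\dagger-\tfrac12\{L_r^\dagger L_r,\rho\}\Big),\qquad L_r=\sum_{r'}\big(v_{rr'}a_{r'}^\dagger+u_{rr'}a_{r'}\big).\tag{1}$$

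The coefficients are bounded and of finite range. A square-summable vector w defines a Majorana operator $\gamma(w)=\sum_r(w_ra_r+\bar w_ra_r^\dagger)$. We write (w,w′) for the complex inner product, and treat the vectors as a real Hilbert space with ⟨w,w′⟩ = Re(w,w′). Then

$$\{L_r,\gamma(w)\}=(Dw)_r,\qquad Dw=vw+u\bar w .\tag{2}$$

The operator D is real-linear, and Dᵀ denotes its real adjoint. The damping matrix is X = κDᵀD/2, so the MZMs are the vectors in ker D. Even products of MZMs are exactly conserved. All proofs are given in the Supplementary Information (SI).

*The model* – Our example uses the cross operators of Ref. [4], with q = 1:

$$L_r=\beta_ra_r^\dagger+\sum_{e=\pm e_x,\pm e_y}\big(a_{r+e}^\dagger+p_e\,\alpha_{r+e}\,a_{r+e}\big),\qquad p_{\pm e_x}=\pm1,\quad p_{\pm e_y}=\pm i .\tag{3}$$

Unlike Ref. [4], we allow β to be complex. For constant β and α ≠ 0, the Fourier coefficients are $v_k=\beta+h_k$ and $u_k=\alpha p_k$, where

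$$h_k=2\cos k_x+2\cos k_y,\qquad p_k=2i(\sin k_x+i\sin k_y).$$

The dissipative gap closes only at β = 0, ±4. Elsewhere the steady state is pure, since $v_k$ is even and $u_k$ is odd, so that the $L_r$ anticommute. Its Chern number is zero, since $(u_k,v_k)$ is a smooth, nowhere vanishing section of its Bloch bundle. In the complex β plane, the three critical points are therefore isolated points inside a single gapped phase.

*Counting the modes of a defect* – Return to general q. A *defect* is a set of coefficients $u_{r,r+e}$, $v_{r,r+e}$ that approach smooth functions $u_e(\varphi)$, $v_e(\varphi)$ of the polar angle as |r| → ∞. Define

$$\sigma(k,\varphi)=\sum_e e^{ik\cdot e}\begin{pmatrix}v_e(\varphi)&u_e(\varphi)\\ \bar u_e(\varphi)&\bar v_e(\varphi)\end{pmatrix},\qquad \nu=\frac1{24\pi^2}\int_{T^2\times S^1}\operatorname{tr}(\sigma^{-1}d\sigma)^3 .\tag{4}$$

The orientation is fixed in the SI. We assume that the bulk is gapped in every direction, meaning that the singular values of σ have a minimum σ₀ > 0.

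**Theorem 1.** *A defect has dim ker D − dim ker Dᵀ = ν. Moreover:*

*(i) It binds at least max(ν, 0) exact MZMs. This remains true after an arbitrary change of finitely many coefficients, combined with any change of all coefficients that alters D by less than σ₀ in norm.*

*(ii) Arbitrarily small changes of finitely many coefficients reduce the number of MZMs to exactly max(ν, 0).*

*For the cross operators,*

$$\nu=N_{-4}-2N_0+N_{4},\tag{5}$$

*where $N_b$ is the number of times that β(φ) winds around the point b.*

No symmetry is required, and the perturbed operators need not anticommute.

*Phase vortices* – The vortex of Ref. [4] multiplies the annihilation part by $\alpha_r=f(|r|)e^{-i\ell\varphi}$. Here f is real, vanishes at the origin and tends to a positive constant.

**Theorem 2.** *(i) In any gapped translation-invariant model of the form (1), such a vortex has ν = 0 for every ℓ. Hence arbitrarily small changes of finitely many coefficients remove all of its MZMs.*

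*(ii) For the cross operators with real β, 0 < |β| < 4 and odd ℓ, the unperturbed vortex binds at least one exact MZM.*

Part (ii) establishes on the lattice the existence of the mode reported in Ref. [4]. The proof shows that it comes from an odd index in one sector of a mirror symmetry through the core. Ref. [4] noted that an additional Lindblad operator can destroy the mode. By part (i), a small error in the existing operators is enough.

*Introducing a critical vortex* – Equation (5) shows how to obtain stable modes: β must wind around a critical point. Set α = 1 and z = x + iy, and place n *critical vortices* with core size ξ at points $\eta_j\in\mathbb C$:

$$\beta=-4+m(z),\qquad m(z)=\prod_{j=1}^n g\Big(\frac{z-\eta_j}{\xi}\Big),\qquad g(\zeta)=\frac{\zeta}{\sqrt{1+|\zeta|^2}} .\tag{6}$$

This defect has ν = n and σ₀ = 1. For every ξ, it thus binds at least n exact MZMs, even with arbitrary on-site disorder satisfying sup|δβ_r| < 1.

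For wide cores we obtain much more. Write D = D₀ + V, where D₀ corresponds to Eq. (6) and V describes any disorder of range at most R in the coefficients.

**Theorem 3.** *There are positive constants ξ₀, c, C, μ, depending only on n and R, with the following property. Let ξ ≥ ξ₀, $\delta=c\,\xi^{-n/(n+1)}$ and ‖V‖ ≤ δ/4. Then for all positions $\eta_j$, including coincident ones:*

*(i) There are exactly n MZMs, and all other damping rates are at least κδ²/4.*

*(ii) Every MZM satisfies $\|e^{\mu(\mathrm{dist}(r,\{\eta_j\})-\xi)_+}w\|\le2\|w\|$.*

*(iii) On the complement of the MZMs, the steady-state correlation matrix is unique. Its singular values, which equal 1 for a pure state, are at least $1-C(\xi^{-1}+\|V\|)/\delta$.*

*(iv) Antivortices, obtained by replacing m with $\bar m$, bind no MZM.*

*If the vortices are at least nξ apart, the same holds with $\delta=c\,\xi^{-1/2}$ and constants independent of n.*

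In Ref. [4], the MZM shares its core with a completely mixed mode. By (iii), no such partner exists here when ξ is large and the disorder is weak. By (i), overlapping vortices cause no damping at all. A Hamiltonian needs chiral symmetry to keep overlapping MZMs exactly degenerate [13], whereas here the factorization of X suffices.

*Exchanging vortices* – Start from $\eta_j=jd$ and move the vortices along $\eta(t)=d\,\hat\eta(t/T)$ in a time T, with static disorder V. The path $\hat\eta$ is twice continuously differentiable and ends at a permutation of its starting points.

**Theorem 4.** *Assume the conditions of Theorem 3, with ξ₀ enlarged if necessary, and let d be large. There is an orthonormal basis γ₁, …, γₙ of MZMs, with $\gamma_j$ localized at $\eta_j$, such that the following holds. For every initial state and every even product,*

$$\Big|\big\langle (B\gamma)_{j_1}\cdots(B\gamma)_{j_k}\big\rangle_T-\big\langle\gamma_{j_1}\cdots\gamma_{j_k}\big\rangle_0\Big|\le C'\Big(\frac{d^2}{\kappa T}+e^{-c'd}\Big),\tag{7}$$

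*where C′, c′ > 0 do not depend on d, T or V, and the orthogonal matrix B is as follows.*

*(i) If the vortices stay at least d apart, B depends only on the braid. A counterclockwise exchange of neighbors gives $\gamma_j\to-\gamma_{j+1}$ and $\gamma_{j+1}\to\gamma_j$.*

*(ii) Assume the first version of Theorem 3. Bring two neighbors to a distance d\*, exchange them, and separate them again. For every |θ| ≤ π/4 there is a choice of d\* ∈ [0, d] and of the sense of the exchange for which B is the rotation by θ in the plane of $\gamma_j,\gamma_{j+1}$.*

Part (i) is Ivanov's rule [2]. It proves for critical vortices the statistics anticipated for dissipative vortices in Refs. [3–5]. The case θ = π/4 of part (ii) is the π/8 gate, which braiding cannot produce. Geometric gates of this kind have been proposed for Hamiltonians, where a dynamical phase must be cancelled [14]. No such phase arises here. The angle is not topologically protected, since it depends on d\* and on the disorder.

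These results concern the quadratic equation (1), and perturbations that keep the number of Lindblad operators fixed. The MZMs also remain exact under any additional Hamiltonian or jump operators built from the $L_r$ and $L_r^\dagger$, because their even products commute with these operators. Unrelated noise channels and generic Hamiltonian terms are not covered. We have not evaluated ξ₀, and we do not derive Eq. (6) from a number-conserving scheme.

---

# Supplementary Information

## I. Dissipative framework

We first derive the equation of motion used below. Let $O=\gamma(w_1)\cdots\gamma(w_k)$ with k even. The Heisenberg generator is

$$\mathcal L^\dagger O=\tfrac\kappa2\sum_r\big(L_r^\dagger[O,L_r]+[L_r^\dagger,O]L_r\big).$$

By Eq. (2), $[O,L_r]=\sum_j(-1)^j(Dw_j)_rO_{\hat j}$, where a hat marks an omitted factor. The commutator with $L_r^\dagger$ has conjugated coefficients. Move the remaining $L_r^\dagger$ or $L_r$ into the vacant position, and use

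$$\sum_r\big[(Dw)_rL_r^\dagger+\text{h.c.}\big]=\gamma(D^TDw).$$

The result is

$$\mathcal L^\dagger O=-\sum_jO\big|_{w_j\to Xw_j}+\kappa\sum_{i<j}(-1)^{i+j-1}(Dw_i,Dw_j)\,O_{\hat i\hat j}.\tag{S1}$$

On the infinite lattice, this defines the usual quasi-free evolution of even observables [15].

Let J be multiplication by i, viewed as a real orthogonal operator. Define the correlation matrix Γ by $\langle\gamma(w)\gamma(w')\rangle=\langle w,w'\rangle+i\langle w,\Gamma w'\rangle$. Then Eq. (S1) gives

$$\dot\Gamma=-X\Gamma-\Gamma X-\kappa D^TJD.\tag{S2}$$

## II. Calculation of the index

### A. General defects

We use two standard facts about matrix-valued classical pseudodifferential operators of order zero on T² [16]. First, the norm of such an operator modulo compact operators is the maximal norm of its principal symbol. Second, if the principal symbol σ is invertible on T² × S¹, the operator is Fredholm. Its index is then the integral in Eq. (4), for one universal orientation.

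The complexification of D is

$$D_{\mathbb C}=\begin{pmatrix}v&u\\ \bar u&\bar v\end{pmatrix},$$

where bars conjugate the matrix entries. Under Fourier transformation, a lattice shift becomes multiplication by $e^{ik\cdot e}$. Multiplication by a smooth function of the polar angle becomes a classical operator of order zero with that function as its symbol [17]. Coefficients that vanish at infinity contribute compact operators. Hence D is Fredholm with index ν.

A parametrix of D has norm 1/σ₀ modulo compact operators. For any perturbation V allowed in Theorem 1(i), D + tV is therefore Fredholm for 0 ≤ t ≤ 1. Its index stays equal to ν, which proves (i).

For (ii), suppose that dim ker D > max(ν, 0). Then there are nonzero vectors w ∈ ker D and χ ∈ ker Dᵀ. Choose vectors e and f, each with one nonzero component, such that ⟨χ,e⟩ ≠ 0 and ⟨f,w⟩ ≠ 0. Adding a multiple of γ(f) to one Lindblad operator changes D to D + εe⟨f,·⟩. Since e is not in the range of D, the new kernel is ker D ∩ f^⊥ for every real ε ≠ 0. Its dimension is smaller by one, and the index is unchanged. Repeating this step proves (ii).

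### B. Cross operators

For Eq. (3), the symbol is

$$\sigma=\begin{pmatrix}v_k&u_k\\-\overline{u_k}&\overline{v_k}\end{pmatrix},$$

a positive multiple of an SU(2) matrix. Up to a universal sign, ν is thus the degree of the normalized map $(v_k,u_k):T^2\times S^1\to S^3$.

We count the preimages of a regular value $(e^{i\vartheta},0)$. They have k ∈ {0,π}² and arg(β(φ) + h_k) = ϑ. At such a point the Jacobian is block triangular. Its sign is the sign of $\partial_\varphi\arg(\beta+h_k)$ times the local degree $\cos k_x\cos k_y$ of $k\mapsto\alpha p_k$.

The momenta (0,0) and (π,π) have h = 4 and h = −4, and local degree +1. The other two have h = 0 and local degree −1. Summing gives Eq. (5) up to the universal sign. Section III B shows that the index for Eq. (6) is nonnegative, which fixes this sign.

### C. Phase vortices

Let $U=e^{i\ell\varphi}$, with U = 1 at the origin, and let Λ = diag(1,U). The operator U commutes with shifts modulo compact operators. So $D_{\mathbb C}$ differs by a compact operator from $\Lambda D^{\rm bulk}_{\mathbb C}\Lambda^\dagger$, which is invertible. Its index is zero, which proves Theorem 2(i).

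For (ii), let h and p denote the lattice operators with symbols $h_k$ and $p_k$. Then v = β + h is real and symmetric, and pᵀ = −p. Replace u = pα by the antisymmetric operator $u_s=(p\alpha+\alpha p)/2$. This changes D by a compact operator, and we call the result $D_s$.

Both D and $D_s$ commute with the orthogonal involution $(Mw)(x,y)=\bar w(x,-y)$. They have a common index $\nu_\pm$ on each sector M = ±1, and $\nu_++\nu_-=0$. Furthermore $D_sJ=JD_s^T$ and JM = −MJ. Thus J maps the kernel of $D_s^T$ in one sector onto the kernel of $D_s$ in the other, and

$$\nu_+\equiv\dim\ker D_s\pmod 2 .$$

It suffices to show that this number is odd. One sector then has positive index, so ker D ≠ 0.

The operator $H=\tau_z(D_s)_{\mathbb C}$, with τ the Pauli matrices, is the Bogoliubov–de Gennes Hamiltonian of a p-wave vortex. Its bulk counterpart H₀ has Chern number

$$\pm\tfrac12\big[\operatorname{sgn}(\beta+4)-2\operatorname{sgn}\beta+\operatorname{sgn}(\beta-4)\big],$$

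which is odd for 0 < |β| < 4. The oddness of dim ker H is essentially the half-flux theorem of Ref. [18]. We include a short derivation for our setting.

Let Π and Π₀ project on the strictly positive spectra of H and H₀. Put $\Pi_1=\Lambda\Pi_0\Lambda^\dagger$, so that Π − Π₁ is compact. We use the relative index Ind of two projections [19]. It is additive, is invariant under unitary and antiunitary conjugation, and changes sign when both projections are complemented. In addition, $\mathrm{Ind}(\Pi_0,U^\dagger\Pi_0U)$ is ±ℓ times the Chern number.

Particle-hole conjugation reverses H and H₀ and sends Λ to U†Λ. It therefore maps Π to $1-\Pi-\Pi_{\ker H}$ and Π₁ to $1-U^\dagger\Pi_1U$. With I = Ind(Π,Π₁), we obtain

$$I=-\mathrm{Ind}(\Pi+\Pi_{\ker H},U^\dagger\Pi_1U)=-\dim\ker H-I-\mathrm{Ind}(\Pi_0,U^\dagger\Pi_0U).$$

So dim ker $D_s$ = dim ker H is odd when ℓ is odd. ∎

## III. Majorana zero modes of critical vortices

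We prove both versions of Theorem 3 together. Put $\lambda=\xi^{n/(n+1)}$ for arbitrary positions, and $\lambda=\xi^{1/2}$ for vortices at least nξ apart. In both cases λ/ξ → 0 as ξ → ∞. Constants may change from line to line, and they are independent of n in the second case.

### A. Bounds on the vortex profile

The function g satisfies

$$|\nabla g|\le\frac{C}{1+|\zeta|},\qquad|\nabla^2g|\le\frac C{(1+|\zeta|)^2},\qquad|(\partial_x+i\partial_y)g|\le\frac{C|g|}{1+|\zeta|}.$$

The sum $\sum_j(1+|z-\eta_j|/\xi)^{-1}$ is at most n in general, and at most 3 for separated vortices. Hence

$$|m|\le1,\quad|\nabla m|\le C/\xi,\quad|\nabla^2m|\le C/\xi^2,\quad|(\partial_x+i\partial_y)m|\le C|m|/\xi .\tag{S3}$$

For lower bounds, use $|g(\zeta)|\ge\min(|\zeta|,1)/\sqrt2$. For separated vortices, also use that the factors other than the nearest one have a product of modulus at least $(1+4/n^2)^{-(n-1)/2}\ge e^{-1/2}$. It follows that |m| ≥ c/λ outside the discs of radius λ around the vortices. Outside the discs of radius ξ, which we call the cores, |m| ≥ c₀ for a constant c₀ > 0.

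Let K = 4 − h, so that $E=(\chi,K\chi)=\sum_{\rm bonds}|\chi_r-\chi_{r'}|^2$. Divide each lattice row into segments S of 2N sites, with N ≤ Cλ large enough that at least N sites of each segment lie outside the discs of radius λ. For r, r′ in S,

$$|\chi_r|^2\le2|\chi_{r'}|^2+4NE_S,$$

where $E_S$ is the contribution of the bonds of S to E. Average over those r′ that lie outside the discs, then sum over r and S. This gives

$$\|\chi\|^2\le C\lambda^2\big(\|m\chi\|^2+E\big).\tag{S4}$$

### B. Damping gap and number of modes

We have

$$D_0w=(m-K)w+p\bar w,\qquad D_0^T\chi=(\bar m-K)\chi-p\bar\chi .$$

A form $(\chi,B\bar\chi)$ depends only on the symmetric part of the matrix B. Since Kp is antisymmetric, and the symmetric part of mp is [m,p]/2,

$$\|D_0^T\chi\|^2=\|(\bar m-K)\chi\|^2+\|p\bar\chi\|^2-\operatorname{Re}Q,\qquad Q=(\chi,[m,p]\bar\chi).\tag{S5}$$

We estimate the terms in turn.

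Write $K_k=K_x+K_y$ with $K_x=2-2\cos k_x$. Then $K_k^2+|p_k|^2=4K_k+2K_xK_y$, so

$$\|K\chi\|^2+\|p\bar\chi\|^2\ge4E.$$

The same identity shows that σ₀ = 1, because $|m-K_k|^2+|p_k|^2\ge1$ when |m| = 1, with equality at k = 0.

Summation by parts and Eq. (S3) give

$$2\operatorname{Re}(\bar m\chi,K\chi)\le2E+C\xi^{-1}\|\chi\|E^{1/2}.$$

The last term of Eq. (S5) is explicitly

$$Q=-2\sum_r\bar\chi_r\big[(m_{r+e_x}-m_r)\bar\chi_{r+e_x}+i(m_{r+e_y}-m_r)\bar\chi_{r+e_y}\big].$$

Replace $\bar\chi_{r+e}$ by $\bar\chi_r$, and the differences of m by derivatives. The leading term is $-2\sum_r\bar\chi_r^2(\partial_x+i\partial_y)m$, which the last bound in Eq. (S3) controls. Including the errors of both replacements,

$$|Q|\le C\xi^{-1}\|\chi\|\big(\|m\chi\|+E^{1/2}\big)+C\xi^{-2}\|\chi\|^2 .\tag{S6}$$

Together, these estimates yield

$$\|D_0^T\chi\|^2\ge\tfrac12(\|m\chi\|^2+E)-C\xi^{-2}\|\chi\|^2 .$$

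For large ξ, Eq. (S4) absorbs the last term. With δ = c/λ, we obtain

$$\|D_0^T\chi\|^2\ge\tfrac14\big(\|m\chi\|^2+E\big)\ge\delta^2\|\chi\|^2 .\tag{S7}$$

Thus ker D₀ᵀ = 0 and the index is nonnegative. Since m approaches $e^{in\varphi}$ at infinity, Section II B shows that the index is n. Adding V keeps the index and leaves ‖Dᵀχ‖ ≥ 3δ‖χ‖/4.

Therefore dim ker D = n. Let P project on this kernel. The operators D and Dᵀ have the same nonzero singular values, so

$$\|(1-P)f\|\le\frac{4}{3\delta}\|Df\|\quad\text{for all }f.\tag{S8}$$

This proves (i). Replacing m by $\bar m$ turns D₀ into $JD_0^TJ^{-1}$, which is bounded below by δ. This proves (iv).

### C. Localization

Repeat the calculation of Eq. (S5) for D₀, using only the crude bound |Q| ≤ C‖f‖²/ξ. This gives

$$\|D_0f\|^2\ge\|mf\|^2-C\|f\|^2/\xi .$$

Let w ∈ ker D and $f=e^Fw$, where F is $\mu(\mathrm{dist}(r,\{\eta_j\})-\xi)_+$ cut off at a large constant. Since D has finite range, $\|e^FDe^{-F}-D\|\le C\mu$ for μ ≤ 1. Hence ‖D₀f‖ ≤ (Cμ + δ)‖f‖.

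For small μ and large ξ, it follows that ‖mf‖² ≤ c₀²‖f‖²/2. At least half of ‖f‖² then lies in the cores, where f = w. So ‖f‖² ≤ 2‖w‖², and removing the cutoff proves (ii).

### D. Purity

Put A = DDᵀ, which is invertible. The operator $W=A^{-1/2}D$ maps (ker D)^⊥ isometrically onto the whole space. By Eq. (S2), the steady state has no correlations between ker D and its complement, and $\Gamma'=-W\Gamma W^T$ solves

$$A\Gamma'+\Gamma'A=2A^{1/2}JA^{1/2}.$$

The solution is unique. Between spectral values a² and b² of A, it multiplies J by 2ab/(a² + b²) = sech log(a/b). On the complexified space, this means

$$\Gamma'=\int_{-\infty}^\infty\frac{A^{i\tau/2}JA^{-i\tau/2}}{2\cosh(\pi\tau/2)}\,d\tau .$$

The weight has total mass one and a finite first absolute moment. Therefore

$$\|\Gamma'-J\|\le C\|[\log A,J]\|=C\|\log A-\log(J^{-1}AJ)\|.$$

Under χ → Jχ, the term Q in Eq. (S5) changes sign and the other terms are unchanged. Equations (S6) and (S7) give $|Q|\le C(\xi\delta)^{-1}\|D_0^T\chi\|^2$. The disorder changes each norm $\|D_0^T\chi\|$ by a relative amount of at most ‖V‖/δ. Hence

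$$(1-\epsilon)A\le J^{-1}AJ\le(1+\epsilon)A,\qquad\epsilon=C(\xi^{-1}+\|V\|)/\delta .$$

If ε ≤ 1/2, operator monotonicity of the logarithm gives ‖Γ′ − J‖ ≤ Cε. Since J is orthogonal, (iii) follows. If ε > 1/2, (iii) is trivial after enlarging C. ∎

## IV. Exchange of vortices

Let s = t/T, and let primes on vectors and operators denote derivatives in s. From here on, constants may depend on n, ξ, R and the path $\hat\eta$. We write ≈ for equality up to $Ce^{-cd}$.

Define the pseudo-inverse X⁺ of X. Then

$$P=1-D^TA^{-1}D,\qquad\kappa X^+=2D^TA^{-2}D,$$

and both have first derivatives of order d and second derivatives of order d². Parallel transport in ker D is defined by w′ = P′w, and it satisfies Pw′ = 0.

### A. Reduction to parallel transport

We use a first-order adiabatic correction, as in Ref. [20]. Given parallel unit vectors $w_i$, put $y_i=X^+\dot w_i$ and $\tilde w_i=w_i+y_i$. Then

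$$\dot{\tilde w}_i-X\tilde w_i=\dot y_i,\qquad D\tilde w_i=Dy_i,\qquad\|y_i\|\le\frac{Cd}{\kappa T},\qquad\|\dot y_i\|\le\frac{Cd^2}{\kappa T^2}.$$

We may assume d² ≤ κT, since otherwise Eq. (7) is trivial. Apply Eq. (S1) to $O(t)=\prod_i\gamma(\tilde w_i)$, and use ‖γ(w)‖ = ‖w‖. In every state,

$$\Big|\frac{d}{dt}\langle O(t)\rangle_t\Big|\le C\sum_i\|\dot y_i\|+C\kappa\sum_{i<j}\|y_i\|\|y_j\|\le\frac{Cd^2}{\kappa T^2}.$$

Integrate over time and remove the $y_i$ at both ends. This proves Eq. (7) with B equal to the holonomy of parallel transport. It remains to compute that holonomy.

### B. A localized basis

Suppose that all vortices are at least d ≥ nξ apart. Define

$$b_j=\prod_{l\ne j}g\Big(\frac{\eta_j-\eta_l}\xi\Big),\qquad\Theta_j=\sum_{l\ne j}\arg(\eta_j-\eta_l),$$

with $\Theta_j$ continued along the path. Then $b_j=|b_j|e^{i\Theta_j}$ and $e^{-1/2}\le|b_j|\le1$. By Eq. (S3), with $\zeta=z-\eta_j$,

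$$m=b_j\zeta/\xi+O(|\zeta|^2/\xi^2).$$

Let $G_j$ be the normalized lattice Gaussian

$$G_j\propto\exp\Big(-\tfrac i2\Theta_j-\frac{|b_j||\zeta|^2}{4\xi}\Big).$$

It solves $(b_j\zeta/\xi)G_j+2(\partial_x+i\partial_y)\bar G_j=0$. The remaining terms of $D_0G_j$ are the quadratic remainder of m, the term $KG_j$, and the third-order Taylor remainder of $p\bar G_j$. Each has norm at most C/ξ, with C as in Section III.

Since ξδ → ∞, Eq. (S8) gives $\|(1-P)G_j\|\le1/2$ for large ξ. We can therefore define $w_j=PG_j/\|PG_j\|$.

Let $\omega_j$ be a smooth radial cutoff with values in [0,1], equal to 1 within d/5 of $\eta_j$ and to 0 beyond 2d/5. It varies only at distance at least d/5 from every vortex. Theorem 3(ii) thus gives

$$D\omega_jP=[D,\omega_j]P\approx0,\qquad\omega_j'P\approx0 .$$

By Eq. (S8), $(1-P)\omega_jP\approx0$. Taking the adjoint as well, $[\omega_j,P]\approx0$.

Since $\omega_jG_j\approx G_j$, we obtain $\omega_jw_j\approx w_j$. The cutoffs have disjoint supports, so the n vectors $w_j$ are orthonormal up to exponentially small errors. They form a basis of ker D by Theorem 3(i). Their symmetric orthonormalization at s = 0 defines the $\gamma_j$.

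### C. Braiding

For a parallel unit vector w, the relation Pw′ = 0 gives

$$\frac d{ds}\langle w,\omega_jw\rangle=\langle w,\omega_j'w\rangle+2\langle w',(1-P)\omega_jw\rangle\approx0 .\tag{S9}$$

This uses only that vortex j stays at least d away from all the others.

If $w(0)=w_j(0)$, then $\langle w,\omega_jw\rangle\approx1$ along the whole path. Hence $\omega_jw\approx w$, and $\langle w,w_l\rangle\approx0$ for l ≠ j. So $w(s)\approx\pm w_j(s)$, and continuity selects the plus sign.

The holonomy is therefore determined by the final values of the $\Theta_j$. These depend only on the braid, and the resulting signed permutations multiply when braids are composed.

Take $\Theta_j=\pi(n-j)$ initially. A counterclockwise exchange of vortices j and j+1 increases both of their phases by π and restores all others. Vortex j arrives at position j+1 with a phase that exceeds the reference value there by 2π, so its Gaussian changes sign. Vortex j+1 arrives at position j with exactly the reference value. This proves Theorem 4(i).

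### D. Exchange at short distance

Move the pair symmetrically to the distance d\*, rotate it by π about its midpoint, and move it back out. Theorem 3 holds for all positions, so the holonomy is defined and continuous for 0 ≤ d\* ≤ d.

At d\* = 0 the operator D retraces its path, because m is symmetric in the $\eta_j$. The holonomy is then the identity.

Every other vortex l stays at least d away from the rest. By Eq. (S9), its mode returns to $\pm w_l$ up to an exponentially small error, and continuity in d\* selects the plus sign. Up to the same error, the holonomy is thus a rotation of $\gamma_j,\gamma_{j+1}$ by a continuous angle θ(d\*), with θ(0) = 0.

By part (i), θ(d) ≈ ±π/2 modulo 2π. Hence |θ(d\*)| takes every value in [0, π/4]. Reversing the path inverts the rotation, which supplies both signs and proves Theorem 4(ii). ∎
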